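\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\M{{\bf M}}
\def\e{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Li-Yau gradient bounds under the optimal Kato condition]{Li-Yau gradient bounds on complete manifolds under the optimal Kato condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Li-Yau gradient bound for the heat equation on complete $n$-manifolds on which the Kato constant of the negative part of the Ricci curvature is less than $\frac{n-1}{n-2}$. Earlier results reach $\frac1{n-2}$. Metrics on the sphere show that the number $\frac{n-1}{n-2}$ is optimal. The bound is local, and it requires neither noncollapsing nor an a priori heat kernel estimate. Applications to volume growth and fundamental groups are included.
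\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(\M^n,g)$, $n\ge2$, be a complete connected Riemannian manifold, and let $u$ be a positive solution of
\be\label{heat}
u_t=\Delta u
\ee
on $\M\times(0,\infty)$. When $Ric\ge-K$ with $K\ge0$, the gradient bound of Li and Yau \cite{LY} reads
\be\label{LY}
\alpha\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac{n}{2\alpha t}+\frac{nK}{2(1-\alpha)},\qquad 0<\alpha<1.
\ee
Harnack inequalities and Gaussian heat kernel estimates follow from any bound of this form. It is therefore natural to ask how much negative curvature such a bound can tolerate.

Q. S. Zhang and M. Zhu \cite[Theorem 1.1]{ZZ1} dispensed with the pointwise lower bound on $Ric$. They proved a Li-Yau bound on compact manifolds in two situations: (a) $\M$ is noncollapsed and $|Ric^-|\in L^p$ with $p>n/2$; (b) $\sup_x\int|Ric^-|^2(y)\,d^{2-n}(x,y)\,dy$ is finite and the heat kernel has a Gaussian upper bound. In \cite{ZZ2} they replaced noncollapsing by a smallness condition on local $L^p$ averages.

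Later work is phrased in terms of the Kato constant
\[
k_T=\sup_{x\in\M}\int_0^TP_sV(x)\,ds,\qquad 0<T\le\infty .
\]
Here $P_s$ is the minimal heat semigroup, and $V$ is the smallest nonnegative function with $Ric\ge-Vg$. Rose \cite{Ro} and Carron \cite{Ca} obtained Li-Yau bounds when $k_T$ is small. If $k_T\le\frac1{16n}$, one has
\be\label{small}
e^{-8\sqrt{nk_T}}\,\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le e^{8\sqrt{nk_T}}\,\frac n{2t},\qquad 0<t\le T;
\ee
see \cite{Ca}, and \cite{CMT} for the passage to complete manifolds. Carron, Mondello and Tewodrose \cite{CMT} showed that if $k_T<\frac1{n-2}$, then a bounded time change of $\Delta$ satisfies a finite dimensional Bakry-\'Emery condition. Very recently, Baudoin and Yang \cite{BY}, going beyond the work of Coulhon, Jiang, Koskela and Sikora \cite{CJKS}, proved that a Li-Yau bound is equivalent to the conjunction of volume doubling, the Poincar\'e inequality and the Cheng-Yau estimate. In particular it survives bounded time changes. Taken together, \cite{CMT} and \cite{BY} give a Li-Yau bound for $k_T<\frac1{n-2}$. This is the largest range that we know of.

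In this paper we determine the exact range, which is $n-1$ times as large. Put
\[
q=\frac{n-2}{n-1},\qquad \gamma_n=\frac{n-1}{n-2}\quad(\gamma_2=\infty),\qquad Q_r(x,t)=B(x,r)\times(t-r^2,t].
\]
Solutions on such a cylinder are understood to be smooth up to the final time.

\begin{theorem}\label{thmK}
Let $0<\gamma<\gamma_n$. There are positive constants $\alpha$ and $C$, depending only on $n$ and $\gamma$, with the following property. Suppose that $(\M^n,g)$ is complete and that $k_T\le\gamma$ for some $T\in(0,\infty]$. Then,

(1) every positive solution of \eqref{heat} on a cylinder $Q_r(x,t)$ satisfies
\be\label{local}
\alpha\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le C\Big(\frac1{r^2}+\frac1T\Big)\qquad\text{at }(x,t);
\ee

(2) in particular, every positive solution on $\M\times(0,\infty)$ satisfies
\be\label{global}
\alpha\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le C\Big(\frac1t+\frac1T\Big)\qquad\text{for all }t>0 .
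\ee
\end{theorem}

The theorem is false for $\gamma=\gamma_n$, even on closed manifolds.

\begin{theorem}\label{thmS}
Let $n\ge3$.

(1) There are metrics $g_j$ on $S^n$ with $k_1(g_j)<\gamma_n$, solutions $u_j$ of \eqref{heat} on $(S^n,g_j)\times(0,\infty)$ with $1\le u_j\le3$, and points $x_j$, such that for every $t>0$
\[
\partial_tu_j(x_j,t)=0\qquad\text{and}\qquad\lim_{j\to\infty}|\nabla u_j|(x_j,t)=\infty .
\]

(2) For each $\gamma>\gamma_n$, there is a complete $n$-manifold with $k_\infty<\gamma$ which carries a nonconstant positive harmonic function. On it, \eqref{global} with $T=\infty$ fails for all $\alpha,C>0$.
\end{theorem}

\begin{remark}
Conditions (a) and (b) give $k_T\le CT^{1-\frac n{2p}}$ and $k_T\le C\sqrt T$, respectively, for $T\le1$; see \cite[Section 2]{ZZ1}. So both are covered by Theorem \ref{thmK}. Since $k_T\to0$ as $T\to0$ on any one closed manifold, the point of the theorem lies in the uniformity of the constants and in the range of times. Remark \ref{horn} exhibits manifolds to which it applies with $T=\infty$ and for which the condition $k_T<\frac1{n-2}$ yields no uniform bound.
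\end{remark}

\begin{remark}
We do not compute $\alpha$ and $C$. For $k_T\le\frac1{16n}$ the constants in \eqref{small} are better than ours. No such nearly sharp constants exist in the full range, because $C/\alpha\to\infty$ as $\gamma\to\gamma_n$ by Theorem \ref{thmS}. For $n=2$, Theorem \ref{thmK} already follows from \cite{CMT} and \cite{BY}.
\end{remark}

Theorem \ref{thmK} is a consequence of the next result. Here the curvature is restricted on a single ball, and its positive part is allowed to compensate for its negative part. We call the function $h$ below a gauge.

\begin{theorem}\label{thmG}
Let $(\M^n,g)$ be complete and $A,K\ge0$. Suppose that a smooth function $h$ on $B(x_0,r)$ satisfies
\be\label{gauge}
0\le h\le A,\qquad Ric\ge\Big(\Delta h+\frac{n-2}{n-1}|\nabla h|^2-K\Big)g .
\ee
Then every positive solution of \eqref{heat} on $Q_r(x_0,t_0)$ satisfies
\[
\alpha\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le C\Big(\frac1{r^2}+K\Big)\qquad\text{at }(x_0,t_0),
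\]
where $\alpha,C>0$ depend only on $n$ and $A$.
\end{theorem}

\begin{remark}
For $n\ge3$ the coefficient $\frac{n-2}{n-1}$ cannot be lowered; see Remark \ref{coef}. In terms of $\phi=e^{qh}$, the curvature inequality in \eqref{gauge} says that $-\gamma_n\Delta\phi+(Ric_{\min}+K)\phi\ge0$, where $Ric_{\min}$ is the lowest eigenvalue of $Ric$. The number $\gamma_n$ is known to be critical for other questions about spectral Ricci bounds of this kind. See Li-Wang \cite{LW} for ends, Bour-Carron \cite{BC} for Betti numbers, and Antonelli-Xu \cite{AX1,AX2} for total volume and connected sums.
\end{remark}

Let us describe the proof and its sources. The arguments of \cite{ZZ1,Ro,Ca,CMT} spend the term $|\nabla h|^2$ on absorbing cross terms in a Bochner inequality for arbitrary functions. In \cite{CMT} this requires a coefficient larger than $n-2$. We use the curvature only along geodesics and for harmonic functions, and in both places the coefficient $q$ is exactly what is needed.

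Along geodesics we work with the conformal metric $e^{2h}g$, as in \cite{CMR,CMT}. Under \eqref{gauge} its weighted Ricci curvature of synthetic dimension $1$ is bounded below. The comparison argument of Wylie-Yeroshkin \cite{WY} then applies; for the resulting Poincar\'e inequality compare Fujitani \cite{Fu}. For harmonic functions we use Yau's refined Kato inequality, as in \cite{LW}. The last step, from these two ingredients to a Li-Yau bound, is an implication due to Baudoin and Yang \cite[Theorems C and D]{BY}. They assume their hypotheses on the whole space and we have them on one ball, so we include a proof.

Theorems \ref{thmG}, \ref{thmK} and \ref{thmS} are proved in sections 2, 3 and 4, in that order. Section 5 contains the applications.

\section{Bounded gauge case}

This section is devoted to Theorem \ref{thmG}. Replace $r$ by $\frac12\min\{r,K^{-1/2}\}$, multiply $h$ by a cut-off function equal to $1$ on the new ball, and rescale. We may then assume that $h\in C^\infty(\M)$, that $0\le h\le A$, and that
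\be\label{gauge1}
Ric\ge(\Delta h+q|\nabla h|^2-1)\,g\qquad\text{on }B(x_0,1).
\ee
Until Proposition \ref{crit}, constants depend only on $n$ and $A$.

Set $L=e^A$ and $\tilde g=e^{2h}g$. This metric is complete, and
\be\label{bilip}
d\le\tilde d\le Ld,\qquad dv\le d\tilde v\le L^ndv .
\ee
Given a unit speed $\tilde g$-geodesic $\sigma$ issuing from a point $x$, let $J(s)$ be the density of $d\tilde v$ at $\sigma(s)$ in $\tilde g$-polar coordinates at $x$. We put $J=0$ from the cut time on.

\begin{lemma}\label{jac}
If $x\in B(x_0,\frac12)$ and $0<s_1\le s_2\le\frac12$, then $J(s_2)\le C(s_2/s_1)^{n-1}J(s_1)$.
\end{lemma}

\begin{proof}
We may assume that $s_2$ precedes the cut time. By \eqref{bilip}, $\sigma([0,s_2])\subset B(x_0,1)$. Recall the transformation rules
\begin{align*}
\widetilde{Ric}&=Ric-(n-2)(\nabla^2h-dh\otimes dh)-\big(\Delta h+(n-2)|\nabla h|^2\big)g,\\
\tilde\nabla^2h&=\nabla^2h-2\,dh\otimes dh+|\nabla h|^2g .
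\end{align*}
Together with \eqref{gauge1} and $dh\otimes dh\le|\nabla h|^2g$, they give
\[
\widetilde{Ric}+(n-2)\tilde\nabla^2h+\frac{(n-2)^2}{n-1}\,dh\otimes dh=Ric-(\Delta h)g-q\,dh\otimes dh\ge-g\ge-\tilde g .
\]
With $b(s)=q\,h(\sigma(s))$, this means that $\widetilde{Ric}(\dot\sigma,\dot\sigma)+(n-1)(b''+b'^2)\ge-1$. The standard inequality for $Z=J^{1/(n-1)}$ therefore becomes
\[
Z''\le-\frac{\widetilde{Ric}(\dot\sigma,\dot\sigma)}{n-1}\,Z\le(b''+b'^2+1)Z .
\]
For $y=e^{-b}Z$ we obtain
\[
(e^{2b}y')'=e^b\big(Z''-(b''+b'^2)Z\big)\le e^{2b}y .
\]
In the variable $\tau=\int_0^se^{-2b}$ this reads $y_{\tau\tau}\le e^{4b}y\le L^4y$. Since $y(0)=0$, Sturm comparison shows that $y/\sinh(L^2\tau)$ is nonincreasing. Finally, $L^{-2}s\le\tau\le s$ and $0\le b\le A$, so
\[
\frac{Z(s_2)}{Z(s_1)}\le L\,\frac{\sinh(L^2s_2)}{\sinh s_1}\le C\,\frac{s_2}{s_1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{VDP}
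Let $x\in B(x_0,\frac14)$. Then
\be\label{VD}
|B(x,R)|\le C(R/\rho)^n|B(x,\rho)|,\qquad 0<\rho\le R\le\frac1{2L},
\ee
and, for $0<\rho\le\frac1{4L}$ and smooth $w$,
\be\label{PI}
\inf_{c\in\mathbb R}\int_{B(x,\rho)}|w-c|^2dv\le C\rho^2\int_{B(x,2L\rho)}|\nabla w|^2dv .
\ee
\end{lemma}

\begin{proof}
By Lemma \ref{jac},
\[
\int_0^{LR}J(s)\,ds=\frac{LR}\rho\int_0^\rho J\Big(\frac{LRs}\rho\Big)ds\le C\Big(\frac R\rho\Big)^n\int_0^\rho J(s)\,ds .
\]
We integrate over all directions. Since $B(x,R)\subset\tilde B(x,LR)$ and $\tilde B(x,\rho)\subset B(x,\rho)$, this gives \eqref{VD}.

For \eqref{PI} we use the usual segment argument. Write $B=B(x,\rho)$. Almost every pair $y,z\in B$ is joined by a unique minimizing $\tilde g$-geodesic $\sigma_{yz}:[0,1]\to\M$. Its $\tilde g$-length $\ell$ is less than $2L\rho\le\frac12$, and it stays in $B(x,2L\rho)$. Moreover,
\[
|w(y)-w(z)|^2\le4L^2\rho^2\int_0^1|\nabla w|^2(\sigma_{yz}(s))\,ds .
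\]
Integrate over $B\times B$ with respect to $\tilde v\otimes\tilde v$. By the symmetry in $y$ and $z$, the intervals $[0,\frac12]$ and $[\frac12,1]$ contribute equally. For fixed $y$ and $s\in[\frac12,1]$, the map $z\mapsto\sigma_{yz}(s)$ is injective off the cut locus of $y$. Its Jacobian is $sJ(s\ell)/J(\ell)$, which is at least $C^{-1}$ by Lemma \ref{jac}. Hence
\[
\int_B\int_B|w(y)-w(z)|^2d\tilde v\,d\tilde v\le C\rho^2\,\tilde v(B)\int_{B(x,2L\rho)}|\nabla w|^2d\tilde v ,
\]
and \eqref{PI} follows from \eqref{bilip}.
\end{proof}

We now invoke the theorem of Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC1}, in the local form given by Sturm \cite{St}. The mean value inequality can be found in \cite[Section 5.2]{SC2}. The dilation factor $\kappa$ is removed by Jerison's covering argument; see \cite[Section 9]{HK}.

\begin{theorem}\label{GSC}
Let $d\mu=e^\psi dv$ with $\psi$ smooth, and let $\Delta_\mu=\Delta+\nabla\psi\cdot\nabla$. Suppose that for all $x\in B(x_0,r_1)$, $\rho\le r_1$ and smooth $w$,
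\[
\mu(B(x,2\rho))\le C_0\,\mu(B(x,\rho)),\qquad\inf_c\int_{B(x,\rho)}|w-c|^2d\mu\le C_0\rho^2\int_{B(x,\kappa\rho)}|\nabla w|^2d\mu .
\]
Then there are $c_0\in(0,1)$ and $H\ge2$, depending only on $C_0$ and $\kappa$, such that the following hold for $x\in B(x_0,c_0r_1)$ and $\rho\le c_0r_1$.

(i) If $w\ge0$ and $w_t=\Delta_\mu w$ on $Q_{2\rho}(x,t)$, then
\be\label{PHI}
\sup_{B(x,\rho)\times[t-3\rho^2,\,t-2\rho^2]}w\le H\inf_{B(x,\rho)\times[t-\rho^2,\,t]}w .
\ee

(ii) If $w\ge0$ and $w_t\le\Delta_\mu w$ on $Q_\rho(x,t)$, then $w(x,t)$ is at most $H$ times the average of $w$ over $Q_\rho(x,t)$ with respect to $d\mu\,dt$.
\end{theorem}

By Lemma \ref{VDP}, the theorem applies with $r_1=\frac1{4L}$ both to $\psi=0$ and to $\psi=2qh$. Let $r_0=r_0(n,A)$ be the smaller of the two resulting radii $c_0r_1$.

\begin{lemma}\label{harm}
Let $x\in B(x_0,r_0)$ and $\rho\le r_0$. If $v$ is harmonic on $B(x,\rho)$, then
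\be\label{CY}
|\nabla v|(x)\le\frac C\rho\sup_{B(x,\rho)}|v| .
\ee
\end{lemma}

\begin{proof}
Put $G=|\nabla v|$. Where $G>0$, the refined Kato inequality states that $|\nabla^2v|^2\ge\frac n{n-1}|\nabla G|^2$. Bochner's formula and \eqref{gauge1} then give
\[
\Delta\log G\ge-q|\nabla\log G|^2+\Delta h+q|\nabla h|^2-1 .
\]
Let $z=\log G-h$. On substituting $\nabla\log G=\nabla z+\nabla h$, the terms containing $|\nabla h|^2$ cancel, and we are left with
\[
\Delta_\mu z=\Delta z+2q\,\nabla h\cdot\nabla z\ge-q|\nabla z|^2-1,\qquad d\mu=e^{2qh}dv .
\]
Consider the smooth function $W=e^{-2h}|\nabla v|^2$. Where $W>0$ we have $W=e^{2z}$, so
\[
\Delta_\mu W=2W\big(\Delta_\mu z+2|\nabla z|^2\big)\ge-2W .
\]
The zeros of $W$ are minima, so this inequality holds at them too. Thus $e^{-2t}W$ is a subsolution, and Theorem \ref{GSC} (ii) applies to it on $Q_{\rho/2}(x,0)$. By Caccioppoli's inequality and \eqref{VD},
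\[
|\nabla v|^2(x)\le\frac C{|B(x,\rho/2)|}\int_{B(x,\rho/2)}|\nabla v|^2dv\le\frac C{\rho^2}\sup_{B(x,\rho)}v^2 .\qedhere
\]
\end{proof}

Curvature plays no further role in this section. The next proposition is the version on one ball of the implication from \cite{BY} mentioned in the introduction. The estimates \eqref{mono} and \eqref{early} in its proof correspond to conditions (H) and (G) of \cite[Theorem C]{BY}.

\begin{proposition}\label{crit}
Let $H\ge2$. Suppose that for all $x\in B(x_0,r_0)$ and $\rho\le r_0$, inequality \eqref{PHI} holds for nonnegative solutions of \eqref{heat}, and \eqref{CY} holds for harmonic functions with constant $H$. Then every positive solution of \eqref{heat} on $Q_{r_0}(x_0,t_0)$ satisfies
\[
\alpha\frac{|\nabla u|^2}{u^2}-\frac{u_t}u\le\frac C{r_0^2}\qquad\text{at }(x_0,t_0),
\]
where $\alpha,C>0$ depend only on $H$.
\end{proposition}

\begin{proof}
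Normalize $r_0=1$ and $t_0=0$. In this proof constants depend only on $H$. Let $w\ge0$ be a solution on $Q_\rho(x,t)\subset Q_1(x_0,0)$. Applying \eqref{PHI} with radius $\sqrt{(t-s)/2}$, we see that
\be\label{mono}
w(x,s)\le Hw(x,t)\qquad\text{for }t-\rho^2/2\le s\le t .
\ee

\medskip
\noindent{\it Step 1. Lower bound for the time derivative.}
We show that a positive solution $v$ on $Q_\rho(x,t)\subset Q_1(x_0,0)$ satisfies
\be\label{vt}
v_t(x,t)\ge-C_1\rho^{-2}v(x,t),\qquad C_1=128H^5 .
\ee

Suppose first that $v_t\ge-\Lambda v$ on a cylinder $Q_a(y,s)\subset Q_\rho(x,t)$ with $\Lambda a^2\ge2H$. Let $\tau=H/\Lambda\le a^2/2$. Then $w=v_t+\Lambda v$ is a nonnegative solution on $Q_a(y,s)$. For $s'\in[s-\tau,s]$, \eqref{mono} gives $w(y,s')\le Hw(y,s)$ and $v(y,s')\ge H^{-1}v(y,s-\tau)$. Therefore
\[
H\tau\,w(y,s)\ge\int_{s-\tau}^sw(y,s')\,ds'\ge v(y,s)-v(y,s-\tau)+\frac{\Lambda\tau}Hv(y,s-\tau)=v(y,s).
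\]
In other words, the assumed bound improves to
\be\label{improve}
v_t\ge-(1-H^{-2})\Lambda v\qquad\text{at }(y,s).
\ee

Now let $\e=\frac1{4H^2}$, and define
\[
N=\sup_{0<a<\rho/2}\Big(\frac\rho2-a\Big)^2\sup_{Q_a(x,t)}\Big(-\frac{v_t}v\Big).
\]
This number is finite, since $Q_{\rho/2}(x,t)$ is relatively compact in $Q_\rho(x,t)$. Suppose that $N>2H\e^{-2}$. Take $0<a<\rho/2$ and $(y,s)\in Q_a(x,t)$, and put $D=\frac\rho2-a$. On $Q_{\e D}(y,s)\subset Q_{a+\e D}(x,t)$ we have $-v_t/v\le\Lambda:=N(1-\e)^{-2}D^{-2}$, and $\Lambda(\e D)^2\ge2H$. So \eqref{improve} applies. Taking the supremum over $(y,s)$ and $a$, we get
\[
N\le\frac{1-H^{-2}}{(1-\e)^2}\,N<N,
\]
a contradiction. Hence $N\le2H\e^{-2}=32H^5$, and \eqref{vt} follows on letting $a\to0$.

\medskip
\noindent{\it Step 2. The Poisson equation.}
Let $x\in B(x_0,1)$ and $\rho\le1$, and let $v$ be smooth on $B(x,\rho)$ with $|\Delta v|\le S$. We show by harmonic replacement (compare \cite{CJKS}) that
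\be\label{poisson}
|\nabla v|(x)\le C\Big(\rho^{-1}\sup_{B(x,\rho)}|v|+\rho S\Big).
\ee
We claim that for every $a\le\rho/5$ there is a harmonic function $v_a$ on $B(x,a)$ with $|v-v_a|\le Ca^2S$ on that ball.

Assume first that $B(x,5a)\ne\M$. Choose smooth domains
\[
B(x,a)\subset\Omega\Subset B(x,2a),\qquad B(x,4a)\subset\Omega'\Subset B(x,5a).
\]
Both have nonempty boundary. Let $\psi>0$ solve $\Delta\psi=a^{-2}\psi$ in $\Omega'$ with constant boundary values, normalized by $\inf_{B(x,2a)}\psi=1$. Applying \eqref{PHI} with radius $2a$ to $e^{t/a^2}\psi$, we get $\psi\le e^8H$ on $B(x,2a)$. Let $v_a$ be harmonic in $\Omega$ and equal to $v$ on $\partial\Omega$. The two functions $\pm(v-v_a)+a^2S\psi$ are subharmonic in $\Omega$. Hence $|v-v_a|\le e^8Ha^2S$.

If $B(x,5a)=\M$, then $\M$ is closed and $|P_sv-v|\le sS$. Applying \eqref{PHI} with radius $5a$ to $P_sv-\min v$, we get
\[
\max v-\min v-50a^2S\le100Ha^2S .
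\]
In this case we take $v_a=\min v$. The claim is proved.

Let $a_j=2^{-j}\rho/5$. The claim and \eqref{CY} give
\[
|\nabla v_{a_0}|(x)\le C\big(\rho^{-1}\sup|v|+\rho S\big),\qquad|\nabla(v_{a_{j+1}}-v_{a_j})|(x)\le Ca_jS .
\]
The classical interior estimate in a fixed chart around $x$ gives $|\nabla(v-v_{a_j})|(x)\le C_xa_jS$ for large $j$, with $C_x$ independent of $j$. So $\nabla v_{a_j}(x)\to\nabla v(x)$, and summation over $j$ proves \eqref{poisson}.

\medskip
\noindent{\it Step 3. The gradient at an earlier time.}
We show that a positive solution $v$ on $Q_\rho(x,t)\subset Q_1(x_0,0)$ satisfies
\be\label{early}
|\nabla v|(x,t-\tau)\le C_2\,\tau^{-1/2}v(x,t),\qquad0<\tau\le\rho^2/8 .
\ee
Write $\tau=3a^2$, so that $4a\le\rho$, and let $I=[t-3a^2,t-2a^2]$. By \eqref{PHI}, $v\le Hv(x,t)$ on $B(x,a)\times I$. By Step 1, the solution $w=v_t+C_1a^{-2}v$ is nonnegative on $Q_{3a}(x,t)$. For $y\in B(x,a)$, \eqref{mono} now yields
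\[
a^2w(y,t-\tau)\le H\int_Iw(y,s)\,ds\le H\Big(v(y,t-2a^2)+\frac{C_1}{a^2}\int_Iv(y,s)\,ds\Big)\le Cv(x,t).
\]
Consequently $|\Delta v|=|v_t|\le Ca^{-2}v(x,t)$ on $B(x,a)\times\{t-\tau\}$. Thus \eqref{early} follows from \eqref{poisson}.

\medskip
\noindent{\it Step 4. Conclusion.}
Let $\Lambda=8C_1$ and $w=u_t+\Lambda u$. By Step 1, $w\ge\Lambda u/2>0$ on $Q_{1/2}(x_0,0)$. Denote by $u_0$ and $w_0$ the values of $u$ and $w$ at $(x_0,0)$. Step 3 applies to both $u$ and $w$. For $0<s\le\frac1{32}$ it gives
\[
|\nabla u_t|(x_0,-s)\le C_2s^{-1/2}(w_0+\Lambda u_0)\le3C_2s^{-1/2}w_0 .
\]
Hence, for $0<\tau\le\frac1{32}$,
\[
|\nabla u|(x_0,0)\le|\nabla u|(x_0,-\tau)+\int_0^\tau|\nabla u_t|(x_0,-s)\,ds\le C_2\tau^{-1/2}u_0+6C_2\tau^{1/2}w_0 .
\]
The choice $\tau=u_0/w_0\le2/\Lambda\le\frac1{32}$ is admissible. It gives $|\nabla u|^2\le49C_2^2\,u(u_t+\Lambda u)$ at $(x_0,0)$. This is the assertion, with $\alpha=(7C_2)^{-2}$ and $C=\Lambda$.
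\end{proof}

\noindent{\bf Proof of Theorem \ref{thmG}:}
After the normalization \eqref{gauge1}, Theorem \ref{GSC} (i) with $\psi=0$ and Lemma \ref{harm} verify the hypotheses of Proposition \ref{crit}, with $r_0$ and $H$ depending only on $n$ and $A$. We then scale back, noting that $(\frac12\min\{r,K^{-1/2}\})^{-2}\le4(r^{-2}+K)$. \qed

\section{Kato case}

A bound on $k_T$ produces a gauge by a classical Neumann series; compare \cite[Section 3.1]{CMT}. We give the construction because the exact range of the parameter $p$ matters here.

\begin{lemma}\label{neumann}
Let $p,\gamma>0$ with $p\gamma<1$, and suppose that $k_T\le\gamma$ with $T<\infty$. Then there is $h\in C^\infty(\M)$ such that
\[
0\le h\le A,\qquad\Delta h+p|\nabla h|^2+V\le K_0/T,
\]
where $A$ and $K_0$ depend only on $p$ and $\gamma$.
\end{lemma}

\begin{proof}
Fix $\gamma'\in(\gamma,1/p)$ and $c>0$ such that $\theta:=p\gamma'/(1-e^{-c})<1$. Since $V$ is continuous, there is a smooth function $U$ with $V\le U\le V+(\gamma'-\gamma)/T$. Then $\int_0^TP_sU\,ds\le\gamma'$. Let $\lambda=c/T$, and define
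\[
\mathcal Tf=p\int_0^\infty e^{-\lambda s}P_s(Uf)\,ds .
\]
This operator preserves positivity, and
\[
\mathcal T1\le p\sum_{j\ge0}e^{-cj}P_{jT}\int_0^TP_sU\,ds\le\theta .
\]
So $\phi=\sum_{j\ge0}\mathcal T^j1$ satisfies $1\le\phi\le(1-\theta)^{-1}$ and $\phi-1=\mathcal T\phi$. It follows that $(\lambda-\Delta)(\phi-1)=pU\phi$ in the sense of distributions, and $\phi$ is smooth by elliptic regularity. For $h=p^{-1}\log\phi$ we obtain
\[
\Delta h+p|\nabla h|^2=\frac{\Delta\phi}{p\phi}\le-U+\frac\lambda p\le-V+\frac c{pT}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmK}:}
Assume first that $T<\infty$. Since $q\gamma<1$, the number $p=\frac12(q+\gamma^{-1})$ satisfies $p>q$ and $p\gamma<1$. The function $h$ of Lemma \ref{neumann} then obeys
\[
Ric\ge-Vg\ge\big(\Delta h+q|\nabla h|^2-K_0/T\big)g\qquad\text{on }\M,
\]
with $A$ and $K_0$ depending only on $n$ and $\gamma$. Theorem \ref{thmG} gives \eqref{local}. If $k_\infty\le\gamma$, we apply this for every finite $T$ and let $T\to\infty$. Part (2) is the case $r=\sqrt t$. \qed

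\begin{remark}
Completeness was not used in Lemma \ref{neumann}. So \eqref{local} remains true if $k_T$ is computed with the Dirichlet heat semigroup of the ball $B(x,r)$ alone.
\end{remark}

\section{Borderline case}

Throughout this section $n\ge3$. The examples have the form $g=ds^2+F(s)^2g_{S^{n-1}}$ with $|F'|\le1$. The eigenvalues of $Ric$ are
\[
-(n-1)\frac{F''}F\qquad\text{and}\qquad-\frac{F''}F+(n-2)\frac{1-F'^2}{F^2}.
\]
Therefore
\be\label{Vwarp}
V=(n-1)\frac{(F'')^+}F,\qquad\text{and}\qquad\Delta w=F^{1-n}(F^{n-1}w')'\quad\text{for }w=w(s).
\ee

For $0<\delta<\e\le1$, let $F_0$ be the convolution of $\e+|s|$ with an even nonnegative mollifier supported in $(-\delta,\delta)$. Then $F_0$ is even and convex, $|F_0'|\le1$, and $F_0\ge\e+|s|$ with equality for $|s|\ge\delta$. It describes two Euclidean regions joined by a neck of radius about $\e$. If $F=F_0$ on $[-\delta,\delta]$, then $F\le\e+\delta$ there, $F'(0)=0$ and $F'(\delta)=1$. Setting $m(s)=\int_0^sF^{n-1}V$, we find
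\be\label{mass}
m(\delta)=(n-1)\int_0^\delta F^{n-2}F''ds\le(n-1)(\e+\delta)^{n-2}.
\ee

\medskip
\noindent{\bf Proof of Theorem \ref{thmS}:}
We begin with part (2). Take $\e=1$ and $F=F_0$ on $\mathbb R$. The function $w(s)=\int_{|s|}^\infty F^{1-n}m$ is smooth and positive, and $-\Delta w=V$. By the minimality of $P_s$ and \eqref{mass},
\[
k_\infty\le\sup w\le m(\delta)\int_0^\infty(1+s)^{1-n}ds\le\gamma_n(1+\delta)^{n-2}.
\]
This is less than $\gamma$ when $\delta$ is small. The function $\int_{-\infty}^sF^{1-n}$ is positive, harmonic and nonconstant. It violates \eqref{global} with $T=\infty$ as $t\to\infty$.

For part (1) we close up the two ends. Fix a smooth concave function $\Phi$ on an interval $[0,\ell]$ with $\Phi(r)=r$ on $[0,3]$ and $\Phi(r)=\ell-r$ near $\ell$. For $\e<\frac12$ put
\[
F(s)=F_0(s)\quad\text{if }|s|\le\delta,\qquad F(s)=\Phi(\e+|s|)\quad\text{if }\delta\le|s|\le\ell-\e .
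\]
This defines a smooth metric on $S^n$ with $|F'|\le1$, and $V$ is supported in $\{|s|\le\delta\}$.

\medskip
\noindent{\it Step 1. The Kato constant.}
Let $\chi$ be an even cut-off function with $0\le\chi\le1$, $|\chi'|\le3$, $\chi=1$ on $[-\frac12,\frac12]$ and $\chi=0$ outside $(-1,1)$. Let $w$ be the smooth even function with $w'=-\chi F^{1-n}m$ which vanishes for $|s|\ge1$. Since $F\ge\frac12$ on the support of $\chi'$,
\[
-\Delta w=\chi V+\chi'F^{1-n}m\ge V-3\cdot2^{n-1}m(\delta).
\]
Also,
\[
0\le w\le m(\delta)\int_0^1(\e+s)^{1-n}ds\le\frac{m(\delta)}{n-2}\big(\e^{2-n}-2^{2-n}\big).
\]
Define $T_0=T_0(n)$ by $3\cdot2^{n-1}(n-2)T_0=2^{1-n}$. Then
\[
\int_0^{T_0}P_tV\,dt\le w-P_{T_0}w+3\cdot2^{n-1}m(\delta)T_0\le\frac{m(\delta)}{n-2}\big(\e^{2-n}-2^{1-n}\big).
\]
In view of \eqref{mass},
\[
k_{T_0}\le\gamma_n\Big(1+\frac\delta\e\Big)^{n-2}\big(1-2^{1-n}\e^{n-2}\big).
\]
For each $\e$ we choose $\delta$ so small that the right hand side is less than $\gamma_n$.

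\medskip
\noindent{\it Step 2. The solution.}
Let $\lambda$ be the first Dirichlet eigenvalue of $\{s>0\}$, and let $\psi$ be the positive eigenfunction with maximum $1$. Since $\lambda$ is simple, $\psi$ depends only on $s$. Its odd extension is a smooth eigenfunction on $S^n$. We have $F\le2\e$ on $[0,\e]$ and $F\ge1$ on $[1,2]$, so the test function $\min\{s/\e,1\}$ gives $\lambda\le2^{n-1}\e^{n-2}$.

The eigenvalue equation integrates to
\[
F^{n-1}\psi'(s)=\lambda\int_s^{\ell-\e}F^{n-1}\psi .
\]
Hence $F^{n-1}\psi'$ is positive and decreasing on $[0,\ell-\e)$, and $\psi(\ell-\e)=1$. Moreover,
\[
1-\psi(1)\le\lambda\int_1^\ell\Phi^{1-n}(r)\Big(\int_r^\ell\Phi^{n-1}\Big)dr .
\]
The last integral is finite and independent of $\e$. So for small $\e$,
\[
\frac12\le\psi(1)\le F(0)^{n-1}\psi'(0)\int_0^1F^{1-n}ds\le\frac{2^{n-1}\e}{n-2}\,\psi'(0).
\]
The solution $u=2+e^{-\lambda t}\psi$ takes values in $[1,3]$. On $\{s=0\}$ it satisfies
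\[
u_t=0,\qquad|\nabla u|\ge(n-2)\,2^{-n}e^{-\lambda t}\e^{-1}.
\]
We let $\e\to0$ along a sequence and rescale the metrics by the fixed factor $T_0^{-1}$. This proves part (1). \qed

\begin{remark}\label{coef}
Let $q'<q$, and choose $p$ with $\max\{q',0\}<p<q$. Then $p\gamma_n<1$, so Lemma \ref{neumann} applies to the metrics $g_j$. They satisfy \eqref{gauge} with $q'$ in place of $\frac{n-2}{n-1}$, and with $A,K$ independent of $j$. Hence Theorem \ref{thmG} fails for every such $q'$.
\end{remark}

\begin{remark}\label{horn}
Fix $a\in(0,1)$. On $[0,\infty)$ let $F$ equal $s$ near $0$ and be concave up to a point where $F=1$ and $F'=a$. Let $F$ be convex on the next interval of length $\delta$, and linear of slope $1$ afterwards. This gives a metric $g$ on $\mathbb R^n$ which is Euclidean outside a compact set. The Green potential of $V$ is radial and largest at the origin. By \eqref{Vwarp},
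\[
k_\infty=(n-1)\int_0^\infty F^{n-2}(F'')^+\Big(\int_s^\infty F^{1-n}\Big)ds\longrightarrow(1-a)\gamma_n\qquad\text{as }\delta\to0 .
\]
So $k_\infty$ can be arbitrarily close to any number in $(0,\gamma_n)$. For every $T$ we have $k_T(\eta^2g)\to k_\infty(g)$ as $\eta\to0$. If $\frac1{n-2}<k_\infty(g)<\gamma_n$, then Theorem \ref{thmK} applies uniformly to the family $\{\eta^2g\}_{\eta>0}$, whereas no choice of $T$ brings this family into the range $k_T<\frac1{n-2}$.
\end{remark}

\section{Applications on volume growth and fundamental groups}

Several familiar consequences of a lower Ricci bound now hold for all $\gamma<\gamma_n$. For $\gamma<\frac1{n-2}$, volume doubling and precompactness were proved in \cite{CMT}.

\begin{corollary}\label{cor1}
Let $(\M^n,g)$ be complete with $k_T\le\gamma<\gamma_n$. The following hold with positive constants $\alpha,c,C$ depending only on $n$ and $\gamma$.

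(1) For $0<r\le R\le c\sqrt T$ we have $|B(x,R)|\le C(R/r)^n|B(x,r)|$. In particular, for fixed $n,\gamma,T$, these manifolds form a precompact class in the pointed Gromov-Hausdorff topology.

(2) Positive solutions of \eqref{heat} on $\M\times(0,\infty)$ satisfy, for $0<s<t$,
\[
u(x,s)\le u(y,t)\Big(\frac ts\Big)^C\exp\Big(\frac{d^2(x,y)}{4\alpha(t-s)}+\frac{C(t-s)}T\Big).
\]

(3) A positive harmonic function $v$ on $B(x,r)$ satisfies $|\nabla\log v|^2(x)\le C(r^{-2}+T^{-1})$. If $T=\infty$, then every positive harmonic function on $\M$ is constant.
\end{corollary}

\begin{proof}
For (1), take the gauge from the proof of Theorem \ref{thmK}, rescale so that $K_0/T=1$, and apply \eqref{VD} with $x_0=x$. If $T=\infty$, do this for every finite $T$. Precompactness follows from Gromov's criterion. Part (2) is obtained by integrating \eqref{global} along a minimizing geodesic, as in \cite{LY}. Part (3) is \eqref{local} for a time independent solution.
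\end{proof}

By Theorem \ref{thmS}, the constant $\gamma_n$ is optimal for the Liouville property in (3).

Our last result extends theorems of Milnor \cite{Mi}, Li \cite{Li} and Anderson \cite{An} on manifolds with $Ric\ge0$. Qin \cite{Qin} recently proved finiteness of the fundamental group for noncollapsed manifolds under a decay condition on the curvature which, for $n\ge3$, forces $k_\infty\le\frac1{16n}$.

\begin{corollary}
Let $(\M^n,g)$ be complete with $k_\infty\le\gamma<\gamma_n$. Then every finitely generated subgroup of $\pi_1(\M)$ has polynomial growth of degree at most $n$. If in addition $\nu=\limsup_{R\to\infty}R^{-n}|B(x,R)|>0$, then $\pi_1(\M)$ is finite, of order at most $C(n,\gamma)/\nu$.
\end{corollary}

\begin{proof}
For every finite $T$, the gauge lifts to the universal cover $\hat\M$. Hence Corollary \ref{cor1} (1) holds on $\hat\M$ at all scales. Letting $r\to0$, we get $|B(\hat x,R)|\le CR^n$ for all $R$, where $\hat x$ is a lift of $x$.

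We finish with the counting argument of Milnor and Anderson. Let $D$ be the Dirichlet fundamental domain centered at $\hat x$, so that $|D\cap B(\hat x,R)|=|B(x,R)|$. Let $S$ be a finite set of deck transformations, each moving $\hat x$ by at most $l$. The translates of $D\cap B(\hat x,R)$ by the elements of $S$ are essentially disjoint and lie in $B(\hat x,R+l)$. Therefore
\[
\#S\cdot|B(x,R)|\le C(R+l)^n .
\]
Taking $R=1$, and for $S$ the set of words of length at most $j$ in a finite generating set, gives the first assertion. Fixing $S$ and letting $R\to\infty$ gives the second.
\end{proof}

\end{document}
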